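\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,ytableau}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conv}[theorem]{Convention}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\defi}[1]{{\bf\upshape\sffamily #1}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\bbs}{\mathbb{S}}
\newcommand{\bbw}{\mathbb{W}}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\coker}{\operatorname{Coker}}
\renewcommand{\ker}{\operatorname{Ker}}
\renewcommand{\geq}{\geqslant}
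\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Ribbon Schur Functors Beyond the Koszul Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
VandeBogert proved that the concatenation/near-concatenation sequences of ribbon Schur modules are all exact precisely when the underlying algebra is Koszul. We extend this theorem to arbitrary graded algebras. Every ribbon singles out one graded Betti number of the residue field. Over a field, we prove that the sequences belonging to a ribbon are exact once the Betti numbers of its blocks of consecutive columns vanish, and that none of these conditions can be dropped. Over any commutative ring, we determine the largest minor-closed class of ribbons on which the sequences are exact, and we identify each minimal failure with a Tor module. Applications include a characterization of Backelin's rate, an optimal degree-by-degree criterion for Koszulness, and a converse to the duality between ribbon Schur and Weyl modules.
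\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ribbon Schur Functors and Koszul Algebras}

A composition $\alpha=(\alpha_1,\dots,\alpha_\ell)$ may be drawn as a \defi{ribbon}, with rows of lengths $\alpha_1,\dots,\alpha_\ell$ from bottom to top and with adjacent rows sharing one column. It has $\ell(\alpha):=\ell$ rows and $|\alpha|:=\sum\alpha_i$ boxes. The Akin--Buchsbaum--Weyman description \cite{ABW} of the Schur functor of this shape uses only the multiplication of the symmetric algebra, so it makes sense much more generally.

Let $R$ be a commutative ring and $A=R\oplus A_1\oplus A_2\oplus\cdots$ a graded $R$-algebra with flat components. Write $A_\alpha:=A_{\alpha_1}\otimes\cdots\otimes A_{\alpha_\ell}$. Following VandeBogert \cite{V}, the \defi{ribbon Schur module} $\bbs^\alpha_A\subset A_\alpha$ consists of the tensors killed by each multiplication of two adjacent factors. Two ribbons can be joined in two ways:
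$$\alpha\cdot\beta:=(\alpha_1,\dots,\alpha_\ell,\beta_1,\dots,\beta_k),\qquad \alpha\odot\beta:=(\alpha_1,\dots,\alpha_\ell+\beta_1,\dots,\beta_k).$$
Multiplication at the junction gives the map $m_{\alpha,\beta}$ in the \defi{concatenation/near-concatenation sequence}
$$E_A(\alpha,\beta):\qquad 0\to\bbs^{\alpha\cdot\beta}_A\to\bbs^\alpha_A\otimes\bbs^\beta_A\xrightarrow{\ m_{\alpha,\beta}\ }\bbs^{\alpha\odot\beta}_A\to0.$$
For the symmetric algebra this sequence was shown to be exact in \cite{APPRV}. The general result is as follows; in \cite{V} the ring $R$ is Noetherian and the $A_n$ are finitely generated.

\begin{theorem}[{VandeBogert \cite[Theorem 1.3]{V}}]\label{thm:V}
The sequence $E_A(\alpha,\beta)$ is exact for all $\alpha$ and $\beta$ if and only if $A$ is Koszul. In this case $(\bbs^\alpha_A)^*$ is the Schur module of the transposed ribbon over the quadratic dual $A^!$.
\end{theorem}

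This theorem is one of the starting points of work of Sam--VandeBogert on total positivity \cite{SV}, and Almousa--Lu \cite{AL} use it to prove Koszulness of an algebra built from $0$-Hecke modules. For an algebra that is not Koszul, it says only that some sequence fails. The purpose of this paper is to say which sequences survive, and what measures the failure of the others.

\subsection{The Sequence for an Arbitrary Algebra}

Write $\tor_{i,j}^A:=\tor_i^A(R,R)_j$. Define the \defi{bidegree} of a ribbon $\gamma$ to be $(\ell(\gamma)-1,|\gamma|)$, and set
$$\tau_A(\gamma):=\tor^A_{\ell(\gamma)-1,\,|\gamma|}.$$
This module is $0$ if $\gamma$ has one row. The bidegrees of the remaining ribbons are exactly the pairs $(i,j)$ with $0<i<j$, so $A$ is Koszul if and only if $\tau_A$ vanishes identically. An element of $\bbs^{\alpha\odot\beta}_A$ is a cycle in the bar complex of $A$. Taking its homology class defines the map $\omega$ in the \defi{obstruction sequence}
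\begin{equation}\label{eqn:obstruction}
0\to\bbs^{\alpha\cdot\beta}_A\to\bbs^\alpha_A\otimes\bbs^\beta_A\xrightarrow{\ m_{\alpha,\beta}\ }\bbs^{\alpha\odot\beta}_A\xrightarrow{\ \omega\ }\tau_A(\alpha\cdot\beta)\to0.
\end{equation}
A \defi{block} of a ribbon is a nonempty union of consecutive columns. It is again a ribbon. Our first main result makes no assumption on the generators or relations of $A$.

\begin{theorem}\label{thm:main}
Let $A$ be any graded algebra over a field, and let $\alpha,\beta$ be ribbons.
\begin{enumerate}
\item If $\tau_A$ vanishes on the proper blocks of $\alpha\cdot\beta$, then $\omega$ induces an injection $\coker m_{\alpha,\beta}\hookrightarrow\tau_A(\alpha\cdot\beta)$.
\item If $\tau_A$ vanishes on the proper blocks of $\alpha\odot\beta$, then $\omega$ is surjective.
\end{enumerate}
Under both hypotheses, \eqref{eqn:obstruction} is exact. If $\tau_A$ vanishes on all blocks of $\alpha\cdot\beta$, then $E_A(\alpha,\beta)$ is exact.
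\end{theorem}

\begin{example}
The ribbon
$$\ytableausetup{boxsize=0.7em}\gamma=(2,1,1,2)=\ydiagram{1+2,1+1,1+1,2}$$
has three columns. Its blocks with at least two rows are $(1^4)$, $(2,1,1,1)$, $(1,1,1,2)$ and $\gamma$. The three sequences with $\alpha\cdot\beta=\gamma$ are therefore exact whenever $\tor_{3,4}^A=\tor_{3,5}^A=\tor_{3,6}^A=0$, whatever the rest of the Betti table may be.
\end{example}

For every ribbon, this list of vanishing conditions is the best possible.

\begin{theorem}\label{thm:sharp}
Fix a field $\kk$, a ribbon $\gamma$, and a set $Z$ of pairs $(i,j)$ with $0<i<j$. The following are equivalent:
\begin{enumerate}
\item For every graded $\kk$-algebra $A$ with $\tor^A_{i,j}=0$ for all $(i,j)\in Z$, every sequence $E_A(\alpha,\beta)$ with $\alpha\cdot\beta=\gamma$ is exact.
\item The set $Z$ contains the bidegree of every block of $\gamma$ with at least two rows.
\end{enumerate}
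\end{theorem}

\subsection{Excluded Minors and Backelin's Rate}

A \defi{minor} of a ribbon is obtained by repeatedly merging two adjacent rows or passing to a block. Thus $\alpha$, $\beta$ and $\alpha\odot\beta$ are all minors of $\alpha\cdot\beta$. For classes of ribbons closed under minors we obtain an equivalence, over any base ring.

\begin{theorem}\label{thm:minors}
Let $A$ be any graded $R$-algebra and $\cat C$ a minor-closed class of ribbons. The following are equivalent:
\begin{enumerate}
\item $E_A(\alpha,\beta)$ is exact whenever $\alpha\cdot\beta\in\cat C$.
\item For each bidegree $(i,j)$ with $i>0$ occurring in $\cat C$, the map $m_{\alpha,\beta}$ is surjective for at least one $\alpha\cdot\beta\in\cat C$ of that bidegree.
\item $\tau_A(\gamma)=0$ for all $\gamma\in\cat C$.
\end{enumerate}
If $R$ is a field, the equivalence also holds with $\cat C$ replaced by the class of its members having at most $c$ columns, for any $c\geq1$.
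\end{theorem}

Every algebra thus has a largest minor-closed class on which its sequences are exact, namely the ribbons with no minor $\delta$ such that $\tau_A(\delta)\neq0$. The exactness statement of Theorem \ref{thm:V} is the case in which $\cat C$ contains all ribbons.

Other classes detect other invariants. Let $t_i(A):=\sup\{j\mid\tor^A_{i,j}\neq0\}$. The \defi{rate} of $A$, introduced by Backelin \cite{Bac}, is $\sup_{i\geq2}(t_i(A)-1)/(i-1)$; see \cite{LSV} for recent work on it. Call a row of a ribbon \defi{interior} if it is neither the first nor the last.

\begin{cor}\label{cor:rate}
Let $r\geq1$ be an integer. Then $A$ is generated in degree $1$ and has rate at most $r$ if and only if $E_A(\alpha,\beta)$ is exact whenever all interior rows of $\alpha\cdot\beta$ have length at least $r$.
\end{cor}

Every standard graded commutative algebra over a field has finite rate \cite{Bac,ERT}, so the corollary applies to all of them for a suitable $r$.

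\subsection{Optimal Criteria for Koszulness}

Say that $A$ is \defi{Koszul up to degree $n$} if $\tor^A_{i,j}=0$ for $i<j\leq n$. We give a pair $(\alpha,\beta)$ the size and bidegree of $\alpha\cdot\beta$. Theorem \ref{thm:V} involves $(n-1)2^{n-2}$ pairs of size $n$. The next result identifies all subfamilies that detect Koszulness degree by degree; the minimal ones have $n-1$ pairs of size $n$.

\begin{theorem}\label{thm:tests}
Let $\cat T$ be a set of pairs of ribbons.
\begin{enumerate}
\item Suppose $\cat T$ contains a pair of each bidegree $(i,j)$ with $0<i<j\leq n$. Then $A$ is Koszul up to degree $n$ if and only if $m_{\alpha,\beta}$ is surjective for all $(\alpha,\beta)\in\cat T$ of size at most $n$.
\item Suppose $\cat T$ contains no pair of bidegree $(i,n)$, where $0<i<n$. Then over every field there is a finitely generated commutative algebra, quadratic if $i\geq3$, for which the criterion in (1) fails.
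\item Suppose moreover that no $\alpha\cdot\beta$ with $(\alpha,\beta)\in\cat T$ has a block of bidegree $(i,n)$. Then over every field there is a non-Koszul algebra for which all sequences indexed by $\cat T$ are exact.
\end{enumerate}
\end{theorem}

By (3), no finite family detects Koszulness. However, if one does not insist on working degree by degree, an arbitrarily sparse family will do (Proposition \ref{prop:sparse}). We also prove a converse to the duality in Theorem \ref{thm:V}: over a field, equality of the dimensions of the two sides already forces Koszulness (Theorem \ref{thm:duality}).

\begin{remark}
Apart from \cite{V}, the closest earlier work is the book of Polishchuk--Positselski \cite[Chapters 1 and 2]{PP}. For $\alpha=(1^a)$ and $\beta=(b)$, the cokernel of $m_{\alpha,\beta}$ is a homology group of Priddy's Koszul complex \cite{Pri}, and the comparison of these groups with Tor is treated in \cite{PP}. For quadratic algebras over a field, Theorem \ref{thm:tests}(1) is also close to their degree-by-degree form of Backelin's distributivity criterion. Non-Koszul algebras that are Koszul up to a large degree were constructed by Roos \cite{Roos} and Cassidy \cite{Cas}. Our main tool is the classical bar--cobar resolution, in a form adapted to the columns of a ribbon; see \cite{Pos} for related uses of it. We use neither distributivity nor Theorem \ref{thm:V}.
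\end{remark}

\begin{remark}
Theorem \ref{thm:sharp} treats all factorizations of a ribbon together. For a single pair $(\alpha,\beta)$, the Betti table does not determine exactness (Example \ref{ex:opposite}), and it is not enough to look at the blocks containing the junction (Example \ref{ex:junction}). We do not determine all minimal sets of vanishing conditions for a single pair. Nor do we classify the families that detect Koszulness without doing so degree by degree.
\end{remark}

\subsection{Organization of Paper}

Section \ref{sec:bar} attaches several complexes to a ribbon. In Section \ref{sec:obstruction} we prove Theorems \ref{thm:main} and \ref{thm:minors}; the key step is Proposition \ref{prop:gap}. Section \ref{sec:sharp} constructs algebras with a single nonlinear Betti number and uses them to prove Theorem \ref{thm:sharp}. Section \ref{sec:applications} contains the applications to the rate, to criteria for Koszulness, and to duality.

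\section{Ribbons and the Bar Complex}\label{sec:bar}

In this section we realize the Schur module $\bbs^\gamma_A$ inside the bar complex, and we resolve the resulting subcomplex by tensor products of strands indexed by blocks of $\gamma$.

\begin{conv}
A graded $R$-algebra is associative, has $A_0=R$ central, and has each $A_n$ flat over $R$. No finiteness is assumed. Tensor products are over $R$, and we often omit the subscript $A$. We call $E(\alpha,\beta)$ \defi{exact} if $m_{\alpha,\beta}$ is surjective and the natural map $\bbs^\alpha\otimes\bbs^\beta\to A_{\alpha\cdot\beta}$ carries its kernel isomorphically onto $\bbs^{\alpha\cdot\beta}$. Over a field, the second condition is automatic.
\end{conv}

\subsection{Refinement Complexes}

Let $\gamma$ be a ribbon with $n$ boxes, numbered along the ribbon from the bottom left. Each $c\in\{1,\dots,n-1\}$ names the edge between boxes $c$ and $c+1$. The \defi{row breaks} form the set
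$$D(\gamma):=\{\gamma_1,\ \gamma_1+\gamma_2,\ \dots,\ n-\gamma_{\ell(\gamma)}\},$$
and the \defi{column breaks} form its complement $J(\gamma)$. Cutting at a row break writes $\gamma$ as $\alpha\cdot\beta$, and cutting at a column break writes it as $\alpha\odot\beta$. For $S\subset J(\gamma)$, let $\gamma|S=(\delta^0,\dots,\delta^{|S|})$ be the sequence of blocks obtained by cutting at $S$. Each such cut divides one row in two, so
\begin{equation}\label{eqn:rows}
\ell(\delta^0)+\cdots+\ell(\delta^{|S|})=\ell(\gamma)+|S|.
\end{equation}

The degree $n$ strand of the reduced bar complex is $\bigoplus_{|\epsilon|=n}A_\epsilon$, with differential
$$d(a_1\otimes\cdots\otimes a_k)=\sum_{i=1}^{k-1}(-1)^{i-1}a_1\otimes\cdots\otimes a_ia_{i+1}\otimes\cdots\otimes a_k.$$
By flatness, its homology at tensors with $k$ factors is $\tor_{k,n}$.

\begin{definition}
Let $B(\gamma)$ be this strand, regraded as a cochain complex with $A_\epsilon$ in degree $\ell(\gamma)-\ell(\epsilon)$. Let $C(\gamma)\subset B(\gamma)$ be the subcomplex formed by the $A_\epsilon$ with $D(\epsilon)\subset D(\gamma)$.
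\end{definition}

The complex $C(\gamma)$ is the refinement complex of \cite{V}. It lives in degrees $\geq0$, and
$$H^0(C(\gamma))=\bbs^\gamma,\qquad H^e(B(\gamma))=\tor_{\ell(\gamma)-e,\,|\gamma|},\qquad H^1(B(\gamma))=\tau(\gamma).$$
In tensor products of these complexes we take signs according to the number of tensor factors, as in the bar complex. Using the new grading instead would give isomorphic complexes.

\begin{obs}\label{obs:les}
Let $\gamma=\alpha\cdot\beta$. Sorting the summands of $C(\gamma)$ by whether they break at the junction gives a short exact sequence
$$0\to C(\alpha\odot\beta)[-1]\to C(\gamma)\to C(\alpha)\otimes C(\beta)\to0.$$
Suppose that $H^0(C(\alpha)\otimes C(\beta))=\bbs^\alpha\otimes\bbs^\beta$, as always holds over a field. The connecting map is then $\pm m_{\alpha,\beta}$, and we obtain an exact sequence
$$0\to\bbs^\gamma\to\bbs^\alpha\otimes\bbs^\beta\xrightarrow{m_{\alpha,\beta}}\bbs^{\alpha\odot\beta}\to H^1(C(\gamma))\to H^1(C(\alpha)\otimes C(\beta)).$$
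The composite $\bbs^{\alpha\odot\beta}\to H^1(C(\gamma))\to H^1(B(\gamma))=\tau(\gamma)$ is $\omega$.
\end{obs}

\subsection{Cutting Along Columns}

\begin{construction}\label{cons:omega}
For $U\subset J(\gamma)$, let $B_U$ be the sum of the $A_\epsilon$ with $D(\epsilon)\cap J(\gamma)=U$. Then $B(\gamma)=\bigoplus_UB_U$ and $B_\varnothing=C(\gamma)$. The differential only removes breaks, so for each $S\subset J(\gamma)$ the sum $\bigoplus_{U\supset S}B_U$ is a quotient complex of $B(\gamma)$. These quotients and the projections between them form a commutative cube. Let $\Omega(\gamma)$ be its total complex, with the vertex $S$ shifted up in degree by $|S|$. By \eqref{eqn:rows},
$$\Omega(\gamma)=\bigoplus_{S\subset J(\gamma)}B(\delta^0)\otimes\cdots\otimes B(\delta^{|S|}),\qquad(\delta^0,\dots,\delta^{|S|})=\gamma|S,$$
where each summand has its usual grading. The differential is a signed sum of the differentials of the factors and of the maps that cut one factor in two at a column break. Projection onto the summand $S=\varnothing$ is a chain map $\Omega(\gamma)\to B(\gamma)$.
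\end{construction}

Over a field we need a second version of this construction, built from Schur modules alone.

\begin{construction}\label{cons:L}
Let $R$ be a field. For $U\subset J(\gamma)$ with $\gamma|U=(\delta^0,\dots,\delta^{|U|})$, set
$$L_U:=\bbs^{\delta^0}\otimes\cdots\otimes\bbs^{\delta^{|U|}}\subset B_U,\qquad L(\gamma):=\bigoplus_UL_U.$$
Multiplication at a row break of $\gamma$ kills $L_U$. Multiplication at $c\in U$ is induced by one of the maps $m_{\delta^i,\delta^{i+1}}$, and sends $L_U$ into $L_{U\setminus\{c\}}$. Hence $L(\gamma)$ is a subcomplex of $B(\gamma)$. The summand $L_U$ has degree $-|U|$, so $L(\gamma)$ lives in degrees $\leq0$ and its degree $0$ term is $\bbs^\gamma$. Replacing each $B_U$ by $L_U$ in Construction \ref{cons:omega} gives a subcomplex
$$\Omega_L(\gamma)=\bigoplus_{S\subset J(\gamma)}L(\delta^0)\otimes\cdots\otimes L(\delta^{|S|})\ \subset\ \Omega(\gamma).$$
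\end{construction}

\begin{lemma}\label{lem:cobar}
The inclusion $C(\gamma)\to\Omega(\gamma)$ into the summand $S=\varnothing$ is a quasi-isomorphism. Over a field, so is its restriction $\bbs^\gamma\to\Omega_L(\gamma)$.
\end{lemma}

\begin{proof}
View $\Omega(\gamma)$ as a bounded double complex, and consider only the differential coming from the cube. It preserves the index $U$. The part with index $U$ is the total complex of the cube of identity maps of $B_U$ indexed by the subsets $S\subset U$. This is exact unless $U=\varnothing$, when it is $B_\varnothing=C(\gamma)$. The first claim follows. The same argument with $L_U$ in place of $B_U$ proves the second.
\end{proof}

\section{The Obstruction Sequence}\label{sec:obstruction}

By Observation \ref{obs:les}, our task is to compare $H^1(C(\gamma))$ with $\tau(\gamma)$. We do this first over a field, under the weakest hypotheses, and then over an arbitrary ring.

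\subsection{Algebras Over a Field}

The hypothesis of Theorem \ref{thm:main} says only that $H^1(B(\delta))=0$ for the proper blocks $\delta$. Cohomology in degrees $\geq2$ and in negative degrees is still allowed, so the summands of $\Omega(\gamma)$ may well have cohomology in degree $1$. To control it, we show that $L(\delta)$ accounts for all cohomology in degrees $\leq0$. Set $Q(\gamma):=B(\gamma)/L(\gamma)$. Since $L(\gamma)$ lives in degrees $\leq0$, we have
\begin{equation}\label{eqn:H1Q}
H^1(Q(\gamma))=H^1(B(\gamma))=\tau(\gamma).
\end{equation}

\begin{prop}\label{prop:gap}
Let $R$ be a field, and suppose that $\tau$ vanishes on the proper blocks of $\gamma$. Then:
\begin{enumerate}
\item $H^e(Q(\gamma))=0$ for all $e\leq0$.
\item The map $H^1(C(\gamma))\to\tau(\gamma)$ is injective.
\item Every class in $\tor_{\ell(\gamma),|\gamma|}$ is represented by a cycle in $\bbs^\gamma$.
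\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $|\gamma|$. A block of a block is a block, so (1) holds for each proper block $\delta$ of $\gamma$. Together with \eqref{eqn:H1Q}, this gives
\begin{equation}\label{eqn:induction}
H^e(Q(\delta))=0\quad\text{for all } e\leq1 \text{ and all proper blocks }\delta.
\end{equation}
Let $X:=\Omega(\gamma)/\Omega_L(\gamma)$. By Lemma \ref{lem:cobar}, the map $C(\gamma)/\bbs^\gamma\to X$ is a quasi-isomorphism. Thus $H^e(X)=0$ for $e\leq0$, and $H^1(X)=H^1(C(\gamma))$. Projection onto the summand $S=\varnothing$ gives a short exact sequence
\begin{equation}\label{eqn:YXQ}
0\to Y\to X\to Q(\gamma)\to0.
\end{equation}

\textbf{Claim:} $H^e(Y)=0$ for all $e\leq1$.

For each block $\delta$, choose a graded complement to $L(\delta)$ in $B(\delta)$ and identify it with $Q(\delta)$. As a graded vector space, $Y$ is then a direct sum of tensor products $X_0\otimes\cdots\otimes X_{|S|}$. Here $S\neq\varnothing$ and $\gamma|S=(\delta^0,\dots,\delta^{|S|})$, each $X_i$ is $L(\delta^i)$ or $Q(\delta^i)$, and at least one $X_i$ is of the second kind. Call $\delta^i$ \emph{marked} if $X_i=Q(\delta^i)$. Give the summand the weight $\sum|\delta^i|^2$, where the sum runs over the marked blocks. The differential has four kinds of components:
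\begin{enumerate}
\item[(a)] the differential of an $L$-factor, or a cut of an $L$-factor into two $L$-factors;
\item[(b)] the component $Q(\delta^i)\to Q(\delta^i)$ of the differential of $B(\delta^i)$;
\item[(c)] the component $Q(\delta^i)\to L(\delta^i)$ of that differential;
\item[(d)] a cut of a $Q$-factor into two factors of either kind.
\end{enumerate}
Components (a) and (b) leave the marked blocks unchanged. Components (c) and (d) strictly lower the weight, the latter because $a^2+b^2<(a+b)^2$ for $a,b>0$. The weight therefore defines a finite filtration of $Y$ by subcomplexes, and only (a) and (b) survive in the associated graded complex.

The associated graded complex is thus a direct sum indexed by the nonempty families of disjoint proper blocks of $\gamma$, namely the marked ones. The summand of such a family is the tensor product of the complexes $Q(\delta)$ for the marked blocks $\delta$ and the complexes $\Omega_L(\eta)$ for the maximal runs $\eta$ of remaining columns. By Lemma \ref{lem:cobar}, each $\Omega_L(\eta)$ has cohomology only in degree $0$. By \eqref{eqn:induction}, each $Q(\delta)$ has cohomology only in degrees $\geq2$. At least one such factor is present, so the Claim follows from the K\"unneth formula.

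\textbf{Proof of (1):} For $e\leq0$, the outer terms of the exact sequence $H^e(X)\to H^e(Q(\gamma))\to H^{e+1}(Y)$ coming from \eqref{eqn:YXQ} vanish.

\textbf{Proof of (2):} Since $H^1(Y)=0$, the map $H^1(C(\gamma))=H^1(X)\to H^1(Q(\gamma))=\tau(\gamma)$ is injective. It is induced by the inclusion $C(\gamma)\subset B(\gamma)$.

\textbf{Proof of (3):} By (1), the map $H^0(L(\gamma))\to H^0(B(\gamma))$ is surjective, and the degree $0$ term of $L(\gamma)$ is $\bbs^\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Observation \ref{obs:les}, the cokernel of $m_{\alpha,\beta}$ embeds in $H^1(C(\alpha\cdot\beta))$. Part (1) now follows from Proposition \ref{prop:gap}(2) for $\gamma=\alpha\cdot\beta$. Part (2) is Proposition \ref{prop:gap}(3) for $\gamma=\alpha\odot\beta$, because $\ell(\alpha\odot\beta)=\ell(\alpha\cdot\beta)-1$. The last two assertions follow from (1), (2) and Observation \ref{obs:les}.
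\end{proof}

\subsection{Algebras Over a Commutative Ring}

In place of the K\"unneth formula we use two standard facts about bounded complexes of flat modules. First, quasi-isomorphisms between such complexes are preserved by tensor products. Second, if such a complex has no cohomology in positive degrees, then its module of degree $0$ cycles is flat, so it is quasi-isomorphic to a subcomplex of flat modules in degrees $\leq0$. In particular, a tensor product of such complexes without cohomology in positive degrees again has none.

\begin{lemma}\label{lem:connectivity}
Suppose that $H^e(B(\delta))=0$ for all $e>0$ and all proper blocks $\delta$ of $\gamma$. Then $H^e(C(\gamma))\to H^e(B(\gamma))$ is bijective for all $e>0$.
\end{lemma}

\begin{proof}
Filter the kernel of $\Omega(\gamma)\to B(\gamma)$ by $|S|$. The graded pieces are direct sums of tensor products of complexes $B(\delta)$ with $\delta$ a proper block. The kernel therefore has no cohomology in positive degrees. Now apply the long exact sequence and Lemma \ref{lem:cobar}.
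\end{proof}

\begin{prop}\label{prop:ring}
Let $\gamma=\alpha\cdot\beta$, and suppose that $\tau(\delta)=0$ for every minor $\delta$ of $\gamma$ with $|\delta|<|\gamma|$. Then $\bbs^\alpha$ and $\bbs^\beta$ are flat, and the obstruction sequence \eqref{eqn:obstruction} is exact.
\end{prop}

\begin{proof}
Let $\delta$ be a minor with $|\delta|<|\gamma|$. By merging rows we obtain minors of size $|\delta|$ with any number of rows from $1$ to $\ell(\delta)$. Hence $\tor_{i,|\delta|}=0$ for all $i<\ell(\delta)$; that is, $B(\delta)$ has no cohomology in positive degrees. Lemma \ref{lem:connectivity} therefore applies to $\alpha$, $\beta$ and $\gamma$.

For $\alpha$ and $\beta$, which are themselves such minors, it shows that $C(\alpha)$ and $C(\beta)$ are exact in positive degrees. So $\bbs^\alpha$ and $\bbs^\beta$ are flat, and $\bbs^\alpha\otimes\bbs^\beta\to C(\alpha)\otimes C(\beta)$ is a quasi-isomorphism. For $\gamma$, it shows that $H^1(C(\gamma))\cong\tau(\gamma)$. The result follows from Observation \ref{obs:les}.
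\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minors}]
In both settings of the theorem, the following holds:
\begin{equation}\tag{$*$}
\parbox{0.8\textwidth}{If $\alpha\cdot\beta\in\cat C$ and $\tau$ vanishes on all smaller members of $\cat C$, then \eqref{eqn:obstruction} is exact.}
\end{equation}
For a minor-closed class this is Proposition \ref{prop:ring}. For the members with at most $c$ columns it follows from Theorem \ref{thm:main}. Indeed, $\alpha\odot\beta$ has one more column than $\alpha\cdot\beta$, so the proper blocks of both ribbons have at most $c$ columns.

Now $(3)\implies(1)$ follows from $(*)$, and $(1)\implies(2)$ is clear. For $(2)\implies(3)$, suppose $\gamma\in\cat C$ has $\tau(\gamma)\neq0$, with $|\gamma|$ minimal. Then $\gamma$ has at least two rows. By (2), there is $\alpha\cdot\beta\in\cat C$ of the same bidegree with $m_{\alpha,\beta}$ surjective. By $(*)$ we get $\tau(\gamma)=\tau(\alpha\cdot\beta)=0$, a contradiction.
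\end{proof}

\section{Algebras With One Nonlinear Betti Number}\label{sec:sharp}

In this section $R=\kk$ is a field. We build the algebras needed to show that the results above are sharp.

\begin{construction}\label{cons:AM}
Let $P$ be a standard graded polynomial ring and $M$ a finitely generated graded $P$-module in positive degrees. Make $P\otimes M$ a $P$-bimodule, acting on the left through $P$ and on the right through $M$. Let $A(M)$ be its tensor algebra over $P$. Thus $A(M)=P\otimes T(M)$ as a left $P$-module, where $T(M)$ is the tensor algebra over $\kk$.
\end{construction}

\begin{lemma}\label{lem:AM}
There are graded isomorphisms $\tor_i^{A(M)}(\kk,\kk)\cong\tor_i^P(\kk,\kk)\oplus\tor_{i-1}^P(M,\kk)$.
\end{lemma}

\begin{proof}
Write $A=A(M)$. We have $\kk\otimes_PA=T(M)$ and $M\otimes_PA=M\otimes T(M)$, which gives an exact sequence of right $A$-modules
$$0\to M\otimes_PA\to\kk\otimes_PA\to\kk\to0.$$
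Since $A$ is free as a left $P$-module, $\tor^A(N\otimes_PA,\kk)=\tor^P(N,\kk)$ for every $P$-module $N$. In the long exact sequence, the maps $\tor_i^P(M,\kk)\to\tor_i^P(\kk,\kk)$ vanish, because the source lives in degrees $>i$ and the target in degree $i$.
\end{proof}

\begin{prop}\label{prop:examples}
Let $0<i<n$.
\begin{enumerate}
\item There is a finitely generated graded $\kk$-algebra for which $(i,n)$ is the only pair $(a,b)$ with $a<b$ and $\tor_{a,b}\neq0$.
\item There is a finitely generated commutative graded $\kk$-algebra for which $(i,n)$ is the only such pair with $b\leq n$. It is quadratic if $i\geq3$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $P$ have $i-1$ variables and homogeneous maximal ideal $\mathfrak m$. We first find a module $M$ whose minimal resolution has the form
\begin{equation}\label{eqn:pure}
0\to P(-n)\to P(-i+1)^{b_{i-1}}\to\cdots\to P(-2)^{b_2}\to P(-1)^{b_1}.
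\end{equation}
For $i=1$, take $M=\kk(-n)$. For $i\geq2$, put $e=n-i+1$. The finite length module $P/\mathfrak m^e$ has a minimal resolution with shifts $0,e,e+1,\dots,e+i-2$. The dual of this resolution, suitably shifted, has the form \eqref{eqn:pure}. It resolves a shift $M$ of the graded $\kk$-dual of $P/\mathfrak m^e$.

\textbf{Proof of (1):} Take $A(M)$ and apply Lemma \ref{lem:AM}.

\textbf{Proof of (2):} Take the square-zero extension $A=P\ltimes M$. Let $t$ record homological degree and $u$ internal degree. Gulliksen's formula \cite{Gul}, in its graded form, says that the Poincar\'e series of $\kk$ over $A$ is $\mathsf P^P_\kk/(1-t\,\mathsf P^P_M)$, where $\mathsf P^P_N$ is the Poincar\'e series of $N$ over $P$. Here this equals
$$\frac{(1+tu)^{i-1}}{1-\sum_{a=1}^{i-1}b_a(tu)^a-t^iu^n}.$$
The monomial $t^iu^n$ occurs with coefficient $1$, and it divides every monomial $t^au^b$ with $a<b$ that occurs. Any other such monomial has $b>n$. Both assertions follow.
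\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The implication $(2)\implies(1)$ is contained in Theorem \ref{thm:main}. For the converse, let $\delta=\alpha'\cdot\beta'$ be a block of $\gamma$ whose bidegree $(i,n)$ is not in $Z$. Write $\gamma=\eta\odot\delta\odot\eta'$, omitting $\eta$ or $\eta'$ if $\delta$ lies at an end of $\gamma$.

Let $A'$ be the algebra of Proposition \ref{prop:examples}(1). By Theorem \ref{thm:main}, the cokernel of $m_{\alpha',\beta'}$ for $A'$ is $\tau_{A'}(\delta)\neq0$. Let $F:=\kk\langle x,y\rangle/(x^2,y^2)$, which is Koszul since it has quadratic monomial relations \cite{Pri}. Every Schur module of $F$ is nonzero: it contains any word in $x,y$ that alternates along rows and repeats a letter at each row break. Let $A:=A'*F$ be the free product. Then $\tor_a^A(\kk,\kk)=\tor_a^{A'}(\kk,\kk)\oplus\tor_a^F(\kk,\kk)$ for $a>0$ (see \cite[Chapter 3]{PP}), so $\tor^A$ vanishes on $Z$.

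The component $A_m$ is a direct sum indexed by the colorings of $m$ boxes with the colors $A'$ and $F$. The summand of a coloring is the tensor product, over its maximal monochromatic runs, of the corresponding components of $A'$ and $F$. Multiplication concatenates colorings. Hence $E_A(\eta\odot\alpha',\,\beta'\odot\eta')$ decomposes according to colorings of the boxes of $\gamma$. Color the boxes of $\delta$ with $A'$ and the others with $F$. The color changes only inside rows, so this summand is
$$\bbs^\eta_F\otimes E_{A'}(\alpha',\beta')\otimes\bbs^{\eta'}_F,$$
which is not exact. Thus (1) fails.
\end{proof}

We close the section with two examples that limit what can be said about a single pair.

\begin{example}\label{ex:opposite}
Let $A=\kk\langle x,y,z\rangle/(x^2,yx,zx,xyz)$, and consider $m_{(2,1),(1)}$. Its target $\bbs^{(2,2)}$ has a basis of tensors $w_1w_2\otimes w_3w_4$, where the $w_i$ are letters, both halves are nonzero, and $w_1w_2w_3w_4=0$. Its image is spanned by those with $w_1w_2w_3=0$. In $A$, the condition $w_1w_2\neq0$ forces $w_2\neq x$. So $w_2w_3w_4$ is not the word $xyz$, and the map is surjective. In the opposite algebra $\kk\langle x,y,z\rangle/(x^2,xy,xz,zyx)$, the basis element $yz\otimes yx$ is not in the image. The two algebras have the same Betti table.
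\end{example}

\begin{example}\label{ex:junction}
Let $\alpha=(1,1,2)$ and $\beta=(1)$. The blocks of $\alpha\cdot\beta$ that contain the junction have bidegrees $(1,2)$ and $(3,5)$. Let $M$ be the module over $P=\kk[x,y]$ with resolution
$$0\to P(-5)\to P(-2)^4\xrightarrow{\ \phi\ }P(-1)^3$$
from \eqref{eqn:pure}. It lives in degrees $1,2,3$. Put $N:=M/M_3$ and $A:=A(N)$. The module $N$ is generated in degree $1$ and has no socle in degree $3$, so Lemma \ref{lem:AM} gives $\tor^A_{1,2}=\tor^A_{3,5}=0$.

The algebra $A$ is graded by recording the positions at which factors from $N$ begin. Consider the part of $\bbs^{(1,1,k)}_A$ with exactly one such factor, beginning at the first box. Since $N$ and $M$ agree in degrees $\leq2$, this part is
$$\ker\big(M_1\otimes P_1\otimes P_k\to(M_2\otimes P_k)\oplus(M_1\otimes P_{k+1})\big)\cong(\ker\phi)_{k+2}.$$
It is zero for $k=2$ and nonzero for $k=3$. Hence $m_{\alpha,\beta}$ is not surjective.
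\end{example}

\section{Applications}\label{sec:applications}

\subsection{Backelin's Rate}

We prove a more general form of Corollary \ref{cor:rate}. The base ring is again arbitrary.

\begin{theorem}\label{thm:rate}
Let $f\colon\mathbb Z_{\geq0}\to\mathbb Z_{\geq0}$ satisfy $f(1)\geq1$ and $f(a+b)\geq f(a)+f(b)$. Let $\cat C_f$ be the class of ribbons in which any $k$ consecutive interior rows contain at least $f(k)$ boxes, for every $k$. The following are equivalent:
\begin{enumerate}
\item $t_{k+1}(A)\leq f(k)+1$ for all $k\geq0$.
\item $E_A(\alpha,\beta)$ is exact whenever $\alpha\cdot\beta\in\cat C_f$.
\end{enumerate}
\end{theorem}

\begin{proof}
Note that $f(0)=0$ and that $f$ is strictly increasing. The interior rows of a block are consecutive interior rows of the original ribbon. After a merge, any $k$ consecutive interior rows are made up of $k$ or $k+1$ consecutive interior rows of the original ribbon. Hence $\cat C_f$ is minor-closed.

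A member of $\cat C_f$ with $k+2$ rows has at least $f(k)+2$ boxes. Conversely, for $j\geq f(k)+2$ the ribbon
$$\big(1,\ f(1)-f(0),\ \dots,\ f(k)-f(k-1),\ j-1-f(k)\big)$$
has $k+2$ rows and $j$ boxes. It lies in $\cat C_f$ because $f(b)-f(a)\geq f(b-a)$ for $a\leq b$. So (1) says exactly that $\tau_A$ vanishes on $\cat C_f$, and Theorem \ref{thm:minors} applies.
\end{proof}

Corollary \ref{cor:rate} is the case $f(k)=rk$. Taking $f(k)=\lfloor\rho k\rfloor$ detects any real bound $\rho\geq1$ on the rate.

\begin{example}
Let $A$ be generated in degree $1$, with rate at most $r$. The sequences of the Veronese subalgebra $A^{(d)}$ are those of $A$ in which every row length is divisible by $d$. They are exact for $d\geq r$, so we recover Backelin's theorem \cite{Bac} that $A^{(d)}$ is Koszul.

The converse of Backelin's theorem is false, so in Corollary \ref{cor:rate} one cannot restrict to these sequences. Let $A$ be the monomial algebra whose nonzero words are the $y^m$, $xy^m$ and $y^mz$, together with the $xy^mz$ for which $m+2$ is not prime. It has a minimal relation in every prime degree, hence infinite rate. For $d\geq2$, a product of two or more nonzero words of length $d$ has composite length. It therefore vanishes if and only if the product of two adjacent words does. Thus $A^{(d)}$ has quadratic monomial relations and is Koszul for every $d\geq2$.
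\end{example}

\subsection{Testing for Koszulness}

\begin{proof}[Proof of Theorem \ref{thm:tests}]
Part (1) is Theorem \ref{thm:minors} for the class of ribbons with at most $n$ boxes.

For (2), take the algebra of Proposition \ref{prop:examples}(2), which is not Koszul up to degree $n$. If $(\alpha,\beta)\in\cat T$ has size at most $n$, then $\tau$ vanishes on all blocks of $\alpha\cdot\beta$. So $E(\alpha,\beta)$ is exact by Theorem \ref{thm:main}.

For (3), apply Theorem \ref{thm:main} in the same way to the algebra of Proposition \ref{prop:examples}(1).
\end{proof}

A failure in one degree propagates to higher degrees, where it can be detected instead. This leads to very small test families.

\begin{prop}\label{prop:sparse}
Let $\Sigma$ be any infinite set of positive integers. There is a set $\cat T$ of pairs, whose sizes are distinct elements of $\Sigma$, with the following property. A graded algebra over a field that is generated in degree $1$ is Koszul if and only if $E(\alpha,\beta)$ is exact for all $(\alpha,\beta)\in\cat T$.
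\end{prop}

\begin{proof}
For each $0<i<j$, fix a ribbon $\beta$ with $i$ rows and $j-1$ boxes. For each such $\beta$, place in $\cat T$:
\begin{enumerate}
\item[(a)] two pairs $((k+1),\beta)$ and $((k',1),\beta)$, with $1\leq k<k'$;
\item[(b)] for each $s\geq1$, one pair $((r,s^t,1),\beta)$, with $1\leq r\leq s$ and $t\geq1$.
\end{enumerate}
There are countably many pairs to choose, and each can be given any sufficiently large size. So we may choose them one at a time, with distinct sizes in $\Sigma$.

If $A$ is Koszul, all the sequences are exact. Suppose $A$ is not Koszul. Choose $i<j$ with $\tor_{i,j}\neq0$ and $j$ minimal, and let $\beta$ be the corresponding ribbon. By Theorem \ref{thm:main}, the map $m_{(1),\beta}$ is not surjective.

First assume that $A_s\neq0$ and $A_{s+1}=0$ for some $s\geq1$. Then $A_s$ annihilates all elements of positive degree on both sides, so
$$E((r,s^t,1),\beta)=A_r\otimes A_s^{\otimes t}\otimes E((1),\beta).$$
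Thus one of the sequences in (b) is not exact.

Otherwise, every $A_s$ is nonzero. Put $N_0:=\bbs^\beta$ and $N_a:=\bbs^{(a)\odot\beta}$ for $a\geq1$. Multiplication on the first tensor factor makes $\bigoplus_aN_a$ a left $A$-module, and there is an element $z\in N_1\setminus A_1N_0$. Suppose both sequences in (a) are exact, and choose $0\neq x\in A_{k'}$. The first sequence gives $N_{k+1}=A_{k+1}N_0$, whence
$$xz\in A_{k'-k}N_{k+1}=A_{k'}(A_1N_0).$$
So there is $w\in A_{k'}\otimes A_1N_0$ such that $x\otimes z-w$ lies in
$$\ker(A_{k'}\otimes N_1\to N_{k'+1})=\bbs^{(k',1)\odot\beta}.$$
By the second sequence, this kernel is the image of $\bbs^{(k',1)}\otimes N_0$, which is contained in $A_{k'}\otimes A_1N_0$. Hence $x\otimes z\in A_{k'}\otimes A_1N_0$, contradicting the choice of $z$.
\end{proof}

\subsection{Duality}

Let $R$ be a field, and assume that each $A_n$ is finite-dimensional. Put $K:=\ker(A_1\otimes A_1\to A_2)$ and $A^!:=T(A_1^*)/(K^\perp)$, where tensors are paired factor by factor in the given order. Let $\gamma^c$ be the ribbon with $D(\gamma^c)=J(\gamma)$. It lists the column lengths of $\gamma$, so it is the transpose of $\gamma$ up to reversal. Define the \defi{Weyl module} $\bbw^\gamma:=(\bbs^{\gamma^c}_{A^!})^*$.

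For $n=|\gamma|$, write $K_a:=A_1^{\otimes a-1}\otimes K\otimes A_1^{\otimes n-a-1}$ and $K_\gamma:=\bigcap_{a\in D(\gamma)}K_a\subset A_1^{\otimes n}$. Dualizing the definition of the Schur module gives
$$\bbw^\gamma=K_\gamma\Big/\sum_{a\in J(\gamma)}(K_\gamma\cap K_a).$$
The multiplication map $A_1^{\otimes n}\to A_\gamma$ kills $K_a$ for $a\in J(\gamma)$, and it sends $K_\gamma$ into $\bbs^\gamma$. It therefore induces a canonical map $\theta_\gamma\colon\bbw^\gamma\to\bbs^\gamma$.

\begin{theorem}\label{thm:duality}
Let $A$ be Koszul up to degree $n-1$. Put $T_i:=\tor_{i,n}$ for $i<n$, and $T_i:=0$ for $i\geq n$. Then for every ribbon $\gamma$ with $n$ boxes and $\ell$ rows there is an exact sequence
$$0\to T_{\ell+1}\to\bbw^\gamma\xrightarrow{\ \theta_\gamma\ }\bbs^\gamma\to T_\ell\to0.$$
Consequently, an arbitrary $A$ is Koszul if and only if $\dim\bbs^\gamma_A=\dim\bbs^{\gamma^c}_{A^!}$ for all $\gamma$. It suffices to check one ribbon with $n$ boxes and $\ell$ rows for each $0<\ell<n$.
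\end{theorem}

\begin{proof}
We use induction on $n$, and for fixed $n$ downward induction on $\ell$. If $\ell=n$, then $\theta_\gamma$ is the identity of $K_\gamma$. Otherwise, write $\gamma=\alpha\odot\beta$. By induction on $n$, the maps $\theta_\alpha$ and $\theta_\beta$ are bijective. Use them to identify $\bbw^\alpha\otimes\bbw^\beta$ with $V:=\bbs^\alpha\otimes\bbs^\beta$. We have exact sequences
$$\bbw^{\alpha\cdot\beta}\to V\to\bbw^\gamma\to0,\qquad 0\to\bbs^{\alpha\cdot\beta}\to V\to\bbs^\gamma\to T_\ell\to0.$$
The first is dual to the left exact sequence $E_{A^!}(\alpha^c,\beta^c)$, and the second comes from Theorem \ref{thm:main}. The maps $\theta$ commute with these sequences, since all maps involved are induced by the identity of $A_1^{\otimes n}$. Hence $\coker\theta_\gamma\cong T_\ell$ and $\ker\theta_\gamma\cong\coker\theta_{\alpha\cdot\beta}$. The latter is $T_{\ell+1}$, because $\alpha\cdot\beta$ has $\ell+1$ rows.

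If $A$ is Koszul, every $\theta_\gamma$ is therefore bijective. Conversely, suppose that $A$ is Koszul up to degree $n-1$, and that the dimensions agree for one ribbon with $n$ boxes and $\ell$ rows for each $0<\ell<n$. Then $\dim T_1=\dim T_2=\cdots=\dim T_n=0$, so $A$ is Koszul up to degree $n$. Induction on $n$ completes the proof.
\end{proof}

\end{document}
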